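\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Boltzmann equation]{A short proof of background stability for Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 35Q20; 82C40.}
\keywords{Boltzmann equation, Maxwellian states, Stability, Energy method.}

\begin{abstract}
Let the same small perturbation be added to two global Maxwellians. Lin, Wang and Wu showed that, under the cutoff Boltzmann equation, the two perturbations differ by at most the distance between the backgrounds times $C(1+t)^{-1}$ in $L^\infty_x$, and times $C(1+t)^{-1/4}$ in $L^2_x$. We give a short proof of this theorem, based on an energy inequality for each Fourier mode and one iteration of Duhamel's formula. It uses neither the structure of the Green's function nor the Mixture Lemma. It also constructs the solutions, and gives constants which remain bounded as the two backgrounds merge.
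\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We study the Boltzmann equation
\[
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad (t,x,\xi)\in\R^+\times\R^3\times\R^3,
\]
with the collision operator
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}q\,\{F_*'G'+G_*'F'-F_*G-FG_*\}\,d\xi_*d\omega,\qquad q=|\xi-\xi_*|^\gamma B(\vartheta).
\]
Stars and primes refer to the velocities $\xi_*$, $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$ and $\xi_*'=\xi+\xi_*-\xi'$, and $\vartheta$ is the angle between $\xi-\xi_*$ and the line $\R\omega$. We assume $0\le\gamma\le1$ and Grad's cutoff condition $0<B(\vartheta)\le C|\cos\vartheta|$.

Take two backgrounds, normalized as
\[
\M_a=\M=\frac{1}{(2\pi)^{3/2}}e^{-\frac{|\xi|^2}{2}},\qquad
\M_b=\frac{\rho}{(2\pi\lambda)^{3/2}}e^{-\frac{|\xi-\mu|^2}{2\lambda}},
\]
and measure their distance by $\B=|\rho-1|+|\mu|+|\lambda-1|$. For $\alpha=a,b$, let $F^\alpha$ be the solution with initial value $\M_\alpha+\eps\sqrt\M f_0$. We use the same weight for both solutions and write $F^\alpha=\M_\alpha+\sqrt\M\,h^\alpha$. Then
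\begin{equation}\label{nonlinear}
\partial_th^\alpha+\xi\cdot\nabla_xh^\alpha=L_\alpha h^\alpha+\Gamma(h^\alpha,h^\alpha),\qquad h^\alpha(0)=\eps f_0,
\end{equation}
where
\[
\Gamma(u_1,u_2)=\frac1{\sqrt\M}Q(\sqrt\M u_1,\sqrt\M u_2),\qquad L_\alpha u=2\Gamma\Big(\frac{\M_\alpha}{\sqrt\M},u\Big).
\]
The quantity to be estimated is
\[
g=h^b-h^a=\frac{(F^b-\M_b)-(F^a-\M_a)}{\sqrt{\M_a}}.
\]
With $m=(\M_b-\M_a)/\sqrt\M$, it solves
\begin{equation}\label{g-eqn}
\partial_tg+\xi\cdot\nabla_xg=L_bg+2\Gamma(m,h^a)+\Gamma(h^a+h^b,g),\qquad g(0)=0.
\end{equation}

For a single background, time decay in the whole space is classical \cite{NI,Kawashima}, and data without Sobolev regularity are treated in \cite{UY,LLWW}. The comparison of two backgrounds is due to Lin, Wang and Wu \cite{LWW}. They start from linear and nonlinear decay theorems, and refine them by means of the pointwise wave structure of the Green's function and the Mixture Lemma of Liu and Yu (see \cite{LY}). The leading term of $g$ is then treated through six interactions of long and short waves. Our purpose is to prove their theorem without these tools.

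\subsection{Notations}
Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $w=\langle\xi\rangle^{\gamma/2}$, and fix $\beta>3/2+\gamma$. For $1\le p\le\infty$ and $r\in\{1/4,3/4\}$ we set
\begin{gather*}
\|u\|_p=\|u\|_{L^\infty_{\xi,\beta}L^p_x}=\sup_\xi\,\langle\xi\rangle^\beta|u(\cdot,\xi)|_{L^p_x},\\
\|u\|_{X_r}=\sup_{t\ge0}\Big\{(1+t)^r\|u(t)\|_2+(1+t)^{r+3/4}\|u(t)\|_\infty\Big\}.
\end{gather*}
Each background has its own inner product in the velocity variable,
\[
\langle u_1,u_2\rangle_\alpha=\int u_1\overline{u_2}\,\frac{\M}{\M_\alpha}\,d\xi,\qquad |u|_\alpha^2=\langle u,u\rangle_\alpha .
\]
Thus $|\cdot|_a$ is the $L^2_\xi$ norm. The Fourier transform in $x$ is $\hat u(\eta,\xi)$, and $\theta=\theta(\eta)=\min\{1,|\eta|^2\}$.

Fix $\Lambda\ge1$ and $1<\overline\lambda<2$. We call $\M_b$ \emph{admissible} if
\begin{equation}\label{adm}
\Lambda^{-1}\le\rho\le\Lambda,\qquad|\mu|\le\Lambda,\qquad1\le\lambda\le\overline\lambda,\qquad\M_a\le\Lambda\M_b.
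\end{equation}
The last condition gives $|u|_b^2\le\Lambda|u|_a^2$. Since $\M_a$ is admissible, whatever is proved for the index $b$ holds for the index $a$ too. The positive constants $c$, $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\Lambda$, $\overline\lambda$, $\beta$ and $q$.

\subsection{Heuristics and a toy model}
As in \cite{LWW}, the heat equation predicts the rates. Suppose that $\partial_th^a=\Delta h^a$ and $\partial_th^b+\mu\cdot\nabla h^b=\Delta h^b$, with the same datum $h_0$. The difference satisfies $\partial_tg+\mu\cdot\nabla g=\Delta g-\mu\cdot\nabla h^a$. Half of the dissipation absorbs the source:
\[
\frac{d}{dt}|\hat g|^2+|\eta|^2|\hat g|^2\le|\mu|^2|\hat h^a|^2,\qquad\text{hence}\qquad|\hat g|^2\le|\mu|^2\,t\,e^{-|\eta|^2t}|\hat h_0|^2 .
\]
So a change of background costs a factor $|\mu|\sqrt t$ at every frequency. This turns the rates $t^{-3/2}$ and $t^{-3/4}$ into $t^{-1}$ and $t^{-1/4}$. The computation does not use the heat kernel, and we shall repeat it for \eqref{g-eqn}.

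\subsection{Main theorem and idea of proof}

\begin{theorem}\label{main}
Let $\beta>3/2+\gamma$. There are $\eps_0,\delta,C>0$, depending only on $\Lambda,\overline\lambda,\beta,q$, with the following property. If $\M_b$ is admissible, $\|f_0\|_1+\|f_0\|_\infty\le1$ and $0<\eps\le\eps_0$, then for $\alpha=a,b$ problem \eqref{nonlinear} has a unique mild solution with $\|h^\alpha\|_{X_{3/4}}\le\delta$. It satisfies $\|h^\alpha\|_{X_{3/4}}\le C\eps$, and for all $t\ge0$,
\begin{align}
\|g(t)\|_{L^\infty_{\xi,\beta}L^\infty_x}&\le C\eps(1+t)^{-1}\big(|\rho-1|+|\mu|+|\lambda-1|\big),\label{main-inf}\\
\|g(t)\|_{L^\infty_{\xi,\beta}L^2_x}&\le C\eps(1+t)^{-1/4}\big(|\rho-1|+|\mu|+|\lambda-1|\big).\label{main-2}
\end{align}
\end{theorem}

\begin{remark}\label{rmk-range}
This contains \cite[Theorem 1]{LWW}, where $1<\underline\lambda<\lambda<\overline\lambda<2$, $0<\rho<\overline\rho$, $0<|\mu|<|\overline\mu|$ and $\beta>3/2+2\gamma$. Indeed, for $\lambda>1$,
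\begin{equation}\label{ratio}
\sup_\xi\frac{\M_a}{\M_b}=\frac{\lambda^{3/2}}{\rho}\exp\Big(\frac{|\mu|^2}{2(\lambda-1)}\Big),
\end{equation}
so \eqref{adm} holds with $\Lambda$ determined by $\underline\lambda,\overline\rho,|\overline\mu|$ and a lower bound for $\rho$. The last dependence is not listed in the statement in \cite{LWW}, but Appendix \ref{app} shows that it cannot be avoided. The hypothesis $\langle\xi\rangle^\beta f_0\in(L^1_x\cap L^\infty_x)L^\infty_\xi$ made there implies ours, after the size of $f_0$ is absorbed into $\eps$. The solutions used there are $O(\eps)$ in $X_{3/4}$, so they coincide with ours.
\end{remark}

\begin{remark}
If $\lambda>\underline\lambda>1$, then $\B>\underline\lambda-1$, and \eqref{main-inf}--\eqref{main-2} could be deduced from $\|h^\alpha\|_{X_{3/4}}\le C\eps$ by the triangle inequality, at the price of a factor $(\underline\lambda-1)^{-1}$. We do not argue in this way. By \eqref{ratio}, our constants stay bounded as $\B\to0$ in any region $|\mu|^2\le C(\lambda-1)$, so Theorem \ref{main} is a Lipschitz estimate at $\M_a$.
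\end{remark}

The proof rests on two choices. The first is to linearize the equation for $g$ around $\M_b$, as in \eqref{g-eqn}, and not around $\M_a$. The source $\Gamma(m,h^a)$ is then controlled in the stronger norm $|\cdot|_a$ and needed only in the weaker norm $|\cdot|_b$. As observed in \cite{LWW}, such a source is microscopic. The dissipation of $L_b$ therefore absorbs it, and we lose only a factor $\B\sqrt{1+t}$ at each frequency.

The second is to measure solutions by the single quantity
\begin{equation}\label{N}
N_u(t)=\Big(\int_{\R^3}(1+\theta t)^2|\hat u(t,\eta)|_b^2\,d\eta\Big)^{1/2}.
\end{equation}
The argument of Vidav \cite{Vidav} and Guo \cite{Guo} shows that it controls the $L^2_x$ norm and, with an extra factor $(1+t)^{-3/4}$, the $L^\infty_x$ norm. Thus both rates are obtained together. The only results we quote are the classical linear facts in Lemma \ref{classical}.

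\subsection{Organization of the paper}
Section \ref{pre} collects the estimates for one admissible background. Theorem \ref{main} is proved in Section \ref{proof}. Appendix \ref{app}, which is not used in the proof, concerns small densities.

\section{Results for the problem around $\M_b$}\label{pre}

\subsection{Basic estimates for $L_b$ and $\Gamma$}
Let $\psi$ range over the span of $1,\xi_1,\xi_2,\xi_3,|\xi|^2$. Let $\mathrm P_\alpha$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle_\alpha$, onto the orthogonal complement of $\operatorname{Ker}L_\alpha=\{\psi\M_\alpha/\sqrt\M\}$. We call $G$ \emph{microscopic} if $\int G\psi\sqrt\M\,d\xi=0$ for all $\psi$. This is equivalent to $\mathrm P_\alpha G=G$, whichever background is used. By the conservation laws, $\Gamma(u_1,u_2)$ is always microscopic.

In the next lemma, (i) and (ii) are due to Grad \cite{Grad}. Part (iii) comes from the spectral analysis in \cite{EP,NI}, or from the compensating function of \cite{Kawashima}. See also \cite[Chapter 3]{Glassey}.

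\begin{lemma}\label{classical}
\textup{(i)} $L_a=-\nu+K$, where $\nu\simeq w^2$ and $K$ is a bounded symmetric operator on $L^2_\xi$ whose kernel satisfies
\[
|k(v,v_*)|\lesssim(\ell+\ell^{-1})e^{-E/8},\qquad\ell=|v-v_*|,\quad E=\ell^2+\ell^{-2}(|v|^2-|v_*|^2)^2 .
\]

\textup{(ii)} $\langle L_au,u\rangle_a\le-c|w\mathrm P_au|_a^2$.

\textup{(iii)} $|e^{t(L_a-i\xi\cdot\eta)}u|_a\lesssim e^{-c\theta t}|u|_a$ for all $t\ge0$ and $\eta\in\R^3$.
\end{lemma}

These facts pass to $\M_b$ by scaling, as in \cite[Section 2.3]{LWW}. For kernel estimates with a Gaussian weight, compare \cite{Guo}.

\begin{lemma}\label{Lb}
Let $\M_b$ be admissible. Then $L_b=-\nu_b+K_b$ with $\nu_b\simeq w^2$, and
\begin{gather}
\langle L_bu,u\rangle_b\le-c|w\mathrm P_bu|_b^2,\qquad|wu|_b\lesssim|w\mathrm P_bu|_b+|u|_b,\label{coercive}\\
|e^{t(L_b-i\xi\cdot\eta)}u|_b\lesssim e^{-\kappa\theta t}|u|_b,\label{semigroup}
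\end{gather}
with the same $\kappa>0$ for all admissible backgrounds. Moreover, for each $R\ge1$ there is an integral operator $A$, whose kernel is bounded by a constant $C_R$ and supported in $\{|\xi|,|\xi_*|\le3R\}$, such that
\begin{equation}\label{K}
\|K_bu\|_p+\|Au\|_p+R\|(K_b-A)u\|_p\lesssim\|u\|_p,\qquad1\le p\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varpi=\sqrt{\M_b/\M}$, $\sigma=\rho\lambda^{\gamma/2}$ and $\xi=\mu+\sqrt\lambda\,v$. The map $u\mapsto(u/\varpi)(\mu+\sqrt\lambda\,v)$ is a constant multiple of an isometry from $|\cdot|_b$ to $L^2_v$. It transforms $\mathrm P_b$ into $\mathrm P_a$, $L_b$ into $\sigma L_a$, and $L_b-i\xi\cdot\eta$ into
\[
\sigma(L_a-iv\cdot\eta')-i\mu\cdot\eta,\qquad\eta'=\sqrt\lambda\,\eta/\sigma .
\]
We have $\sigma\simeq1$, $\langle v\rangle\simeq\langle\xi\rangle$ and $\theta(\eta')\simeq\theta(\eta)$, and $\operatorname{Ker}L_a$ is spanned by five rapidly decreasing functions. So Lemma \ref{classical} gives $\nu_b\simeq w^2$, \eqref{coercive} and \eqref{semigroup}.

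The kernel of $K_b$ is $k_b(\xi,\xi_*)=\sigma\lambda^{-3/2}k(v,v_*)\varpi(\xi)/\varpi(\xi_*)$. Since $E\ge2\big||v|^2-|v_*|^2\big|$,
\[
\log\frac{\varpi(\xi)}{\varpi(\xi_*)}=\frac{\lambda-1}4(|v|^2-|v_*|^2)+\frac{\sqrt\lambda}2\mu\cdot(v-v_*)\le\frac{\overline\lambda-1}{8}E+C\ell .
\]
Using $\overline\lambda<2$ and $E\ge\ell^2$, we obtain
\begin{equation}\label{kernel}
\frac{\langle\xi\rangle^\beta}{\langle\xi_*\rangle^\beta}|k_b(\xi,\xi_*)|\lesssim\ell^{-1}e^{C\ell-(2-\overline\lambda)E/8}\lesssim\ell^{-1}e^{-cE}.
\end{equation}
In polar coordinates $v_*=v+\ell\omega$ one has $E=\ell^2+(\ell+2v\cdot\omega)^2$ and $\int_{S^2}e^{-c(\ell+2v\cdot\omega)^2}d\omega\lesssim\langle v\rangle^{-1}$. Hence, for $I\subset\R^+$, the integral of \eqref{kernel} over $\{\xi_*:\ell\in I\}$ is at most $C\langle\xi\rangle^{-1}\int_I\ell e^{-c\ell^2}d\ell$. Define $A$ by restricting $k_b$ to $\{|\xi|\le R,\ R^{-1}\le\ell\le R\}$. Then \eqref{K} follows from Minkowski's inequality.
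\end{proof}

The following bounds are standard (see \cite{UY,GPS} for the first two and \cite{LWW} for the third). We include their proofs.

\begin{lemma}
Let $\M_b$ be admissible and $1/p=1/p_1+1/p_2\le1$. Then
\begin{align}
\|w^{-2}\Gamma(u_1,u_2)\|_p&\lesssim\|u_1\|_{p_1}\|u_2\|_{p_2},\label{Gamma-p}\\
|w^{-1}\Gamma(u_1,u_2)|_a&\lesssim|wu_1|_a|wu_2|_a,\label{Gamma-2}\\
|wm|_a\lesssim\|m\|_\infty&\lesssim\B.\label{m}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
\Gamma(u_1,u_2)=\frac12\int q\sqrt{\M_*}\,\{u_{1*}'u_2'+u_{2*}'u_1'-u_{1*}u_2-u_1u_{2*}\}\,d\xi_*d\omega .
\]
For \eqref{Gamma-p}, use the Minkowski and H\"older inequalities in $x$, together with $\langle\xi\rangle\le\langle\xi'\rangle\langle\xi_*'\rangle$ and $\int q\sqrt{\M_*}\,d\xi_*d\omega\lesssim w^2$. Next, Cauchy--Schwarz gives $|\Gamma|^2\lesssim w^2\int q|\{\cdots\}|^2d\xi_*d\omega$. Divide by $w^2$, integrate in $\xi$, and change variables $(\xi,\xi_*)\to(\xi',\xi_*')$ in the gain terms. Since $q\lesssim w^2w_*^2$, this yields \eqref{Gamma-2}.

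On the segment from $(1,0,1)$ to $(\rho,\mu,\lambda)$, the derivatives of the Maxwellian in its parameters are bounded by $C\exp(-|\xi|^2/(2\overline\lambda)+C|\xi|)$. As $\overline\lambda<2$, this is at most $C\langle\xi\rangle^{-\beta}\sqrt\M$, and \eqref{m} follows.
\end{proof}

\subsection{Estimates for the linearized Boltzmann equation}
For an admissible $\M_b$, consider
\begin{equation}\label{linear}
\partial_tu+\xi\cdot\nabla_xu=L_bu+G,\qquad u(0)=u_0,
\end{equation}
where $G$ is microscopic and $D_0=\|u_0\|_2+\|u_0\|_\infty+\|w^{-2}G\|_{X_r}<\infty$. Set
\[
\mathbb S^t\phi(x,\xi)=e^{-\nu_b(\xi)t}\phi(x-t\xi,\xi),\qquad\J G(t)=\int_0^t\mathbb S^{t-s}G(s)\,ds .
\]
Splitting at $s=t/2$ shows that $\int_0^t\nu_be^{-\nu_b(t-s)}(1+s)^{-n}ds\lesssim(1+t)^{-n}$ for $0\le n\le3/2$. Therefore
\begin{equation}\label{J}
\|\J G\|_{X_r}\lesssim\|w^{-2}G\|_{X_r},
\end{equation}
whether or not $G$ is microscopic. A mild solution of \eqref{linear} is a solution of
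\begin{equation}\label{mild}
u=\Phi+\J K_bu,\qquad\Phi=\mathbb S^tu_0+\J G .
\end{equation}
Here $\|\Phi\|_{X_r}\lesssim D_0$. By \eqref{K} and Picard iteration, there is a unique solution with $\|u(t)\|_2+\|u(t)\|_\infty$ locally bounded. Since $\beta-\gamma>3/2$, both $G$ and $w^2u$ are locally bounded in time with values in $L^2_{x,\xi}$. This justifies the energy computations below for almost every $\eta$.

We begin with a single frequency. Estimates of this type, with a microscopic source squared under the time integral, appear in \cite{DUYZ,Duan}. We deduce the one we need from \eqref{semigroup}.

\begin{proposition}\label{mode}
Let $u$ solve \eqref{linear}, and put
\begin{equation}\label{Z}
Z(t,\eta)=|\hat u_0|_a^2+\int_0^te^{\kappa\theta s}|w^{-1}\hat G(s)|_a^2\,ds .
\end{equation}
Then
\[
e^{\kappa\theta t}|\hat u(t)|_b^2\lesssim Z(t,\eta),\qquad\int_0^te^{\kappa\theta s}|w\hat u(s)|_b^2\,ds\lesssim(1+t)Z(t,\eta).
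\]
\end{proposition}

\begin{proof}
Fix $\eta$ and write $\mathcal T=L_b-i\xi\cdot\eta$. For any $y$ we have $\langle\hat G,y\rangle_b=\langle\hat G,\mathrm P_by\rangle_b$. So \eqref{coercive} and $|\cdot|_b\lesssim|\cdot|_a$ give
\begin{equation}\label{energy}
2\operatorname{Re}\langle\mathcal Ty+\hat G,y\rangle_b\le-c|w\mathrm P_by|_b^2+C|w^{-1}\hat G|_a^2 .
\end{equation}
Let $y$ solve the damped problem $\partial_ty=(\mathcal T-\kappa\theta)y+\hat G$, $y(0)=\hat u_0$. By \eqref{energy}, $e^{\kappa\theta t}|y(t)|_b^2\lesssim Z(t)$. Moreover, $\partial_t(\hat u-y)=\mathcal T(\hat u-y)+\kappa\theta y$. Since $Z$ is nondecreasing in $t$, \eqref{semigroup} yields
\[
|\hat u(t)-y(t)|_b\lesssim Z(t)^{1/2}\int_0^t\kappa\theta\,e^{-\kappa\theta(t-s)}e^{-\kappa\theta s/2}ds\le2Z(t)^{1/2}e^{-\kappa\theta t/2}.
\]
This proves the first bound. Now apply \eqref{energy} to $\hat u$ itself, multiply by $e^{\kappa\theta s}$ and integrate. With the second inequality in \eqref{coercive} and $\theta\le1$, we find
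\[
\int_0^te^{\kappa\theta s}|w\hat u|_b^2\,ds\lesssim Z(t)+\int_0^te^{\kappa\theta s}|\hat u|_b^2\,ds\lesssim(1+t)Z(t).\qedhere
\]
\end{proof}

Next we return to the space variable, by the iteration of \cite{Vidav,Guo}. Recall the definition \eqref{N} of $N_u$.

\begin{proposition}\label{upgrade}
The solution of \eqref{linear} satisfies $\|u\|_{X_r}\lesssim D_0+\sup_{t\ge0}(1+t)^rN_u(t)$.
\end{proposition}

\begin{proof}
We restrict all time suprema to a bounded interval, so that $\|u\|_{X_r}$ is finite. No constant will depend on the interval. By \eqref{mild}, $u=\Phi+\J K_b\Phi+\J K_b\J K_bu$. Replace $K_b$ by $A$ twice in the last term, and note that
\[
A\J Au(t)=\int_0^tA\mathbb S^\tau Au(t-\tau)\,d\tau .
\]
Let $V(t)$ be the part of this integral where $\tau\ge1/R$. By \eqref{K} and \eqref{J}, the two replacements and the part $\tau<1/R$ each contribute at most $CR^{-1}\|u\|_{X_r}$. We fix $R$ so large that these errors can be absorbed, and get
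\[
\|u\|_{X_r}\lesssim D_0+\|V\|_{X_r}.
\]
The kernel of $A$ is bounded and compactly supported. Hence, for any $\phi(x,\xi)$,
\begin{equation}\label{average}
\langle\xi\rangle^\beta|A\mathbb S^\tau A\phi(x,\xi)|\lesssim e^{-c\tau}\int_{|\zeta|\le3R}|\phi(x-\tau\zeta,\cdot)|_b\,d\zeta .
\end{equation}
Take $\phi=u(s)$. By the Minkowski inequality and Plancherel's theorem, $\|A\mathbb S^\tau Au(s)\|_2\lesssim e^{-c\tau}N_u(s)$.

For the $L^\infty_x$ bound, write $u(s)=\phi_1+\phi_2$, with frequencies in $|\eta|\le1$ and $|\eta|>1$ respectively. By Cauchy--Schwarz,
\begin{gather*}
|\phi_1(x,\cdot)|_b\lesssim N_u(s)\Big(\int_{|\eta|\le1}\frac{d\eta}{(1+s|\eta|^2)^2}\Big)^{1/2}\lesssim(1+s)^{-3/4}N_u(s),\\
\int_{|\zeta|\le3R}|\phi_2(x-\tau\zeta,\cdot)|_b\,d\zeta\lesssim\tau^{-3/2}\Big(\int_{\R^3}|\phi_2(z,\cdot)|_b^2\,dz\Big)^{1/2}\lesssim\tau^{-3/2}(1+s)^{-1}N_u(s).
\end{gather*}
So \eqref{average} gives $\|A\mathbb S^\tau Au(s)\|_\infty\lesssim e^{-c\tau}(1+s)^{-3/4}N_u(s)$ for $\tau\ge1/R$. Setting $s=t-\tau$ and integrating both bounds in $\tau$, we conclude that $\|V\|_{X_r}\lesssim\sup_s(1+s)^rN_u(s)$.
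\end{proof}

Finally we apply the two propositions to a quadratic source.

\begin{proposition}\label{quadratic}
Let $u$ solve \eqref{linear} with $G=\Gamma(u_1,u_2)$. Let $r\in\{1/4,3/4\}$ and suppose that
\[
D=\|u_0\|_1+\|u_0\|_\infty+\|u_1\|_{X_{3/4}}\|u_2\|_{X_r}<\infty .
\]
Then $\|u\|_{X_r}\le C_0D$ with $C_0=C_0(\Lambda,\overline\lambda,\beta,q)$, and the function \eqref{Z} satisfies
\begin{equation}\label{Z-int}
\int_{\R^3}(1+\theta t)^2e^{-\kappa\theta t}Z(t,\eta)\,d\eta\lesssim D^2(1+t)^{-2r}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Gamma-p}, we have $D_0\lesssim D$ and
\[
\|w^{-2}G(s)\|_1\lesssim D(1+s)^{-1},\qquad\|w^{-2}G(s)\|_2\lesssim D(1+s)^{-3/2-r}.
\]
Since $\beta-\gamma>3/2$, any $\phi(x,\xi)$ satisfies
\begin{equation}\label{HY}
\sup_\eta|\hat\phi|_a\lesssim\|w^{-2}\phi\|_1,\qquad\int|\hat\phi|_a^2\,d\eta\lesssim\|w^{-2}\phi\|_2^2 .
\end{equation}
Using the first bound for $|\eta|\le1$ and the second for $|\eta|>1$, we get
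\[
\int(1+\theta t)^2e^{-\kappa\theta t/2}|\hat\phi|_a^2\,d\eta\lesssim(1+t)^{-3/2}\big(\|w^{-2}\phi\|_1+\|w^{-2}\phi\|_2\big)^2 .
\]
Apply this to $u_0$, and to $G(s)$ for $s\le t/2$. For $s\ge t/2$, use only $\theta\le1$ and the second bound in \eqref{HY}. The left side of \eqref{Z-int} is then at most
\[
CD^2\Big[(1+t)^{-3/2}\Big(1+\int_0^{t/2}\frac{ds}{(1+s)^2}\Big)+(1+t)^2\int_{t/2}^t\frac{ds}{(1+s)^{3+2r}}\Big]\lesssim D^2(1+t)^{-2r}.
\]
Now Proposition \ref{mode} gives $N_u(t)\lesssim D(1+t)^{-r}$, and Proposition \ref{upgrade} gives $\|u\|_{X_r}\lesssim D$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Construction of $h^a$ and $h^b$}
Let $\delta=1/(4C_0)$ and $\eps\le\delta/(2C_0)$. To $h\in X_{3/4}$ associate the solution of \eqref{linear} with $u_0=\eps f_0$ and $G=\Gamma(h,h)$. Note that $\Gamma(h,h)-\Gamma(\tilde h,\tilde h)=\Gamma(h+\tilde h,h-\tilde h)$. By Proposition \ref{quadratic} with $r=3/4$, this map sends the ball $\|h\|_{X_{3/4}}\le\delta$ to itself, with Lipschitz constant at most $1/2$. Its unique fixed point is $h^b$, and $\|h^b\|_{X_{3/4}}\le C_0\eps+\frac14\|h^b\|_{X_{3/4}}$. The same argument applies to $\M_a$. Hence
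\begin{equation}\label{h}
\|h^\alpha\|_{X_{3/4}}\le2C_0\eps,\qquad\alpha=a,b .
\end{equation}

\subsection{Estimate of $g$}
In view of \eqref{g-eqn}, $g=\chi_1+\chi_2$, where $\chi_1$ and $\chi_2$ solve \eqref{linear} with zero initial data and with the sources $2\Gamma(m,h^a)$ and $\Gamma(h^a+h^b,g)$ respectively. This is the analogue, around $\M_b$, of the splitting in \cite{LWW}. We show in the next subsection that
\begin{equation}\label{chi1}
\|\chi_1\|_{X_{1/4}}\lesssim\eps\B .
\end{equation}
By \eqref{h}, $\|g\|_{X_{1/4}}$ is finite. Proposition \ref{quadratic} with $r=1/4$ applies to $\chi_2$, and so
\[
\|g\|_{X_{1/4}}\le C\eps\B+4C_0^2\eps\|g\|_{X_{1/4}} .
\]
Since $4C_0^2\eps\le1/2$, we obtain $\|g\|_{X_{1/4}}\lesssim\eps\B$. This is \eqref{main-inf} and \eqref{main-2}.

\subsection{Estimate of $\chi_1$}
The function $h^a$ solves \eqref{linear} around $\M_a$, with $u_0=\eps f_0$ and $G=\Gamma(h^a,h^a)$. Let $Z^a$ be the corresponding function \eqref{Z}. As $m$ does not depend on $x$, the Fourier transform of $\Gamma(m,h^a)$ is $\Gamma(m,\hat h^a)$. We use the first bound of Proposition \ref{mode} around $\M_b$, then \eqref{Gamma-2} and \eqref{m}, and then the second bound of Proposition \ref{mode} around $\M_a$:
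\[
e^{\kappa\theta t}|\hat\chi_1(t)|_b^2\lesssim\int_0^te^{\kappa\theta s}|w^{-1}\Gamma(m,\hat h^a)|_a^2\,ds\lesssim\B^2\int_0^te^{\kappa\theta s}|w\hat h^a|_a^2\,ds\lesssim\B^2(1+t)Z^a(t,\eta).
\]
This is the inequality found for the toy model. By \eqref{h}, the bound \eqref{Z-int} holds for $Z^a$ with $r=3/4$ and $D\lesssim\eps$. Consequently
\[
N_{\chi_1}(t)^2\lesssim\B^2(1+t)\cdot\eps^2(1+t)^{-3/2}=\eps^2\B^2(1+t)^{-1/2}.
\]
Also $\|w^{-2}\Gamma(m,h^a)\|_{X_{1/4}}\lesssim\eps\B$, by \eqref{Gamma-p}, \eqref{m} and \eqref{h}. Proposition \ref{upgrade} with $r=1/4$ now gives \eqref{chi1}, and Theorem \ref{main} is proved.\hfill$\square$

\appendix
\section{Small densities}\label{app}

We justify the assertion in Remark \ref{rmk-range} that the constant must depend on a lower bound for $\rho$.

\begin{proposition}
Fix $1<\lambda<2$, $\mu\in\R^3$ and $f_0\ne0$ as in Theorem \ref{main}. There is no constant $C$ such that \eqref{main-inf} holds for all small $\rho>0$ and all $0<\eps\le\eps_0(\rho)$.
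\end{proposition}

\begin{proof}
Suppose there is one. In this proof all constants are independent of $\rho$. Since $h^a$ does not depend on $\rho$, we have $\|h^b(t)\|_\infty\le C\eps(1+t)^{-1}$. For $\alpha=b$, the right side of \eqref{nonlinear} equals $\Gamma(2\M_b/\sqrt\M+h^b,h^b)$. By \eqref{Gamma-p} it is bounded in $L^\infty_{x,\xi}$ by $C(\rho+\eps)\eps$. Integration along the lines $x+t\xi$ gives
\[
\eps\|f_0\|_{L^\infty_{x,\xi}}\le C\eps(1+t)^{-1}+C(\rho+\eps)\eps t .
\]
Divide by $\eps$, and let $\eps\to0$, then $\rho\to0$, then $t\to\infty$. We get $f_0=0$, a contradiction.
\end{proof}

\end{document}
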